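\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\pab}{\partial^\alpha_\beta}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Diffusive limit of the Vlasov--Maxwell--Boltzmann system]
{Diffusive Limit of the Two-Species Vlasov--Maxwell--Boltzmann System
for the Full Range of Cutoff Soft Potentials}
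\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the two-species Vlasov--Maxwell--Boltzmann system with angular cutoff,
global estimates uniform in the Knudsen number have been available only for
potentials with $\gamma\ge-1$. We prove such estimates in $\R^3$ for all
$-3<\gamma<0$, for small perturbations of a Maxwellian whose charged part
decays in space. We obtain unique global solutions, uniform time decay, and
convergence to the incompressible Navier--Stokes--Fourier--Maxwell system
with Ohm's law, also for ill-prepared data. When $\gamma<-1$, the magnetic
force can stretch fast trajectories more rapidly than collisions and a
time-dependent Gaussian weight can damp them. We overcome this by shifting
the Gaussian weight by a vector field that expands with the light cone. The
shift turns the escape of fast particles into a dissipation of the same
order as the magnetic force.
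\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

We study the two-species Vlasov--Maxwell--Boltzmann (VMB) system on
$\R^3_x\times\R^3_v$ in the diffusive scaling
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\partial_tF_\pm+\frac1\e v\cdot\nabla_xF_\pm
 \pm\Big(E+\frac1\e v\times B\Big)\cdot\nabla_vF_\pm
 =\frac1{\e^2}Q(F_\pm,F_++F_-),\\
&\partial_tE-\nabla\times B=-\frac1{\e^2}\int v(F_+-F_-)\dd v,\qquad
 \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=\frac1\e\int(F_+-F_-)\dd v,\qquad \nabla\cdot B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the densities $F_\pm\ge0$ of the two species and the
electromagnetic field $(E,B)$, and $\e\in(0,1]$ is the Knudsen number. The
collision operator is
\[
Q(F,G)(v)=\iint_{\R^3\times\mathbb S^2}
 b\,\big[F(v')G(v_*')-F(v)G(v_*)\big]\dd\omega\dd v_*,
\]
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. We consider soft
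potentials with Grad's cutoff:
\[
b=|v-v_*|^\gamma q_0\Big(\frac{|(v-v_*)\cdot\omega|}{|v-v_*|}\Big),\qquad
-3<\gamma<0,\qquad 0<q_0(s)\le Cs\quad(0<s\le1).
\]

For $\e=1$ and hard spheres, global solutions near a Maxwellian are due to
Guo \cite{GuoVMB} on the torus and to Strain \cite{Strain} in $\R^3$. Their
decay was determined by Duan and Strain \cite{DS}. Duan, Lei, Yang and Zhao
\cite{DLYZ} reached all cutoff soft potentials, again for $\e=1$.

As $\e\to0$, one expects the incompressible
Navier--Stokes--Fourier--Maxwell (NSFM) system with Ohm's law. Ars\'enio and
Saint-Raymond \cite{AS} studied this and related limits for renormalized
solutions, and Jang \cite{Jang} treated a different scaling. For classical
solutions and hard spheres, the limit was proved by Jiang and Luo
\cite{JLuo}, and through a Hilbert expansion by Jiang, Luo and Zhang
\cite{JLZ}. The work closest to ours is that of Jiang and Lei \cite{JLei},
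who proved global uniform estimates and the limit for cutoff potentials with
$-1\le\gamma<0$. Kernels without cutoff are treated in \cite{JLei,XZGW}. For
the one-species system, see \cite{WZGX} for cutoff hard potentials and
\cite{LXZ} for soft potentials without cutoff.

To our knowledge, the diffusive limit of classical solutions of \eqref{VMB}
has remained open for $-3<\gamma<-1$. In the electrostatic case, Wu, Zhou
and Li \cite{WZL} proved the limit of the Vlasov--Poisson--Boltzmann system
for all cutoff potentials. We adapt their main idea and add a mechanism that
controls the singular magnetic force. This gives the limit of \eqref{VMB}
for every $-3<\gamma<0$.

\subsection{Notations}

We write $\ang v=(1+|v|^2)^{1/2}$, $\nabla=\nabla_x$ and
$\pab=\partial_x^\alpha\partial_v^\beta$. The inner product and norm of
$L^2_v$ are $\ang{\cdot,\cdot}$ and $|\cdot|_2$, and $|\cdot|_\infty$ is the
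norm of $L^\infty_v$. The $L^2$ norm in all variables is $\|\cdot\|$. With
the collision frequency $\nu$ defined below, we put
$|f|_\nu=|\nu^{1/2}f|_2$ and $\|f\|_\nu=\|\nu^{1/2}f\|$. The spaces $H^\ell$
and $\dot H^{-1}$ refer to $x$, with values in $L^2_v$ for functions of
$(x,v)$. We also set
\[
\|f\|_{\ell,c}^2=\sum_{|\alpha|+|\beta|\le\ell}\|e^{c|v|^2}\pab f\|^2 .
\]
A hat denotes the Fourier transform in $x$, with dual variable $k$, and
$(\cdot\,|\,\cdot)$ is the Hermitian product of vectors or matrices. Except
in Section \ref{sec-local}, constants are independent of $\e$ and $t$.

\subsection{Main Results}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write
\[
F_\pm=\mu+\e\sm f_\pm,\qquad f_\pm=h\pm g,\qquad f=(f_+,f_-),\qquad U=(f,E,B).
\]
Define
\begin{gather*}
\Gamma(\phi,\psi)=2\mu^{-1/2}Q(\sm\phi,\sm\psi),\qquad
\cF=\Big(E+\frac1\e v\times B\Big)\cdot\nabla_v-\frac12E\cdot v,\\
L_1h=-\Gamma(h,\sm)-\Gamma(\sm,h),\qquad L_2g=-\Gamma(g,\sm),\qquad
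(Lf)_\pm=L_1h\pm L_2g .
\end{gather*}
Then \eqref{VMB} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\partial_tf_\pm+\frac1\e v\cdot\nabla f_\pm\mp\frac1\e E\cdot v\sm
 +\frac1{\e^2}(Lf)_\pm=S_\pm:=\frac1\e\Gamma(f_\pm,h)\mp\cF f_\pm,\\
&\partial_tE-\nabla\times B=-j,\quad \partial_tB+\nabla\times E=0,\quad
 \nabla\cdot E=n,\quad\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where $n=2\ang{g,\sm}$ and $j=2\e^{-1}\ang{g,v\sm}$. The orthogonal
projections onto the null spaces of $L_1$ and $L_2$ are
\[
P_1h=\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)\sm,\qquad P_2g=\frac n2\sm .
\]
We put $(Pf)_\pm=P_1h\pm P_2g$ and $f^\perp=f-Pf$, and define $h^\perp$ and
$g^\perp$ in the same way. We have $L=\nu-K$ with
$\nu=2\iint b\,\mu(v_*)\dd\omega\dd v_*\sim\ang v^\gamma$. The following
facts are classical \cite{GuoSoft,DLYZ}: $L_1$ and $L_2$ are symmetric, and
\begin{equation}\label{coercive}
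\ang{L_1h,h}\gtrsim|h^\perp|_\nu^2,\qquad
\ang{L_2g,g}\gtrsim|g^\perp|_\nu^2,\qquad
|\nu^{-1/2}Lf|_2\lesssim|f^\perp|_\nu .
\end{equation}
Finally, set
\[
\Phi=|(E,B)|+(1+t)^{1/2}|\nabla(E,B)|,\qquad
\Psi=\frac1{1+t}\Big\langle\frac x{1+t}\Big\rangle^{-3/2}.
\]

\begin{theorem}[Uniform global solutions]\label{thm-global}
Let $-3<\gamma<0$, let $N\ge10$ be an integer, and let
$0<\vartheta\le10^{-2}$. There are $\delta_0,C>0$ with the following
property. Let $0<\e\le1$. Let the initial data satisfy $F_{\pm,0}\ge0$, the
two divergence constraints, and
\begin{equation}\label{data}
\delta:=\|U_0\|_{H^N}+\|U_0\|_{\dot H^{-1}}
+\|\ang x^3(g_0,E_0,B_0)\|+\e\|f_0\|_{N,3\vartheta}\le\delta_0 .
\end{equation}
Then \eqref{pert} has a global classical solution with $F_\pm\ge0$, unique
in the class of Lemma \ref{lem-local}. It satisfies
\begin{equation}\label{uniform}
\begin{split}
&\sup_{t\ge0}\Big\{\|U\|_{H^N}^2+\e^2\|f\|_{N-1,\vartheta/2}^2\Big\}\\
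&\quad+\int_0^\infty\Big\{\frac1{\e^2}\|\nu^{1/2}f^\perp\|_{H^N}^2
+\|f\|_{N-1,\vartheta/2}^2+\|(E,B)\|_{H^{N-1}}^2\Big\}\dd t\le C\delta^2,
\end{split}
\end{equation}
and
\begin{equation}\label{rates}
\|\nabla^lU(t)\|\le C\delta(1+t)^{-\frac{1+l}2}\quad(l=0,1,2),\qquad
\Phi(t,x)\le C\delta\,\Psi(t,x).
\end{equation}
\end{theorem}

The limit system is
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\lambda\Delta u+\nabla\pi=\tfrac12(nE+j\times B),
 &&\nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,\\
&\partial_tE-\nabla\times B=-j,\qquad\partial_tB+\nabla\times E=0,
 &&\nabla\cdot E=n,\quad\nabla\cdot B=0,\\
&j=nu+\sigma\big(E+u\times B-\tfrac12\nabla n\big),
\end{aligned}\right.
\end{equation}
where the positive constants $\lambda,\kappa,\sigma$ are defined in
\eqref{coefficients}. Let $\mathcal P$ be the Leray projection.

\begin{theorem}[Diffusive limit]\label{thm-limit}
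Let $U^\e$, $0<\e\le1$, be solutions given by Theorem \ref{thm-global}.
Assume that $(\rho^\e,u^\e,\theta^\e,E^\e,B^\e)|_{t=0}$ converges weakly in
$L^2$ to $(\rho_0,u_0,\theta_0,E_0,B_0)$ as $\e\to0$. Then, for every $T>0$
and every ball $\Omega\subset\R^3$,
\begin{align*}
f^\e_\pm&\to\Big(\pm\frac n2+u\cdot v+\theta\frac{|v|^2-5}2\Big)\sm
 &&\text{in }L^2((0,T)\times\Omega\times\R^3),\\
\big(\mathcal Pu^\e,\tfrac35\theta^\e-\tfrac25\rho^\e,n^\e,E^\e,B^\e\big)
 &\to(u,\theta,n,E,B)&&\text{in }C([0,T];H^{N-1}(\Omega)),
\end{align*}
and $j^\e\rightharpoonup j$ in $L^2(\R_+;H^N)$. Here $(u,\theta,n,E,B)$ is
the unique solution of \eqref{NSFM} in $L^\infty(\R_+;H^N)$ with
$(u,\theta,E,B)|_{t=0}
=(\mathcal Pu_0,\frac35\theta_0-\frac25\rho_0,E_0,B_0)$.
\end{theorem}

\begin{remark}
The range $-3<\gamma<-1$ is the new one. The data need not be well
prepared: they may carry acoustic waves and a microscopic part that do not
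vanish with $\e$. Their velocity derivatives and Gaussian moments may be of
size $\delta_0/\e$.
\end{remark}

\begin{remark}
The spatial weight in \eqref{data} concerns only the charged part
$(g_0,E_0,B_0)$ and involves no derivatives. It is not needed for $\e=1$
\cite{DLYZ}. We do not know whether it can be removed in the uniform theory.
The computation in Section \ref{sec-obstruction} explains why we use it.
\end{remark}

\subsection{Main Ideas and Innovations}

\subsubsection{The obstruction below $\gamma=-1$}\label{sec-obstruction}
Freeze the field as $E=0$, $B=(0,0,B_*\sin x_1)$ with $B_*>0$. The straight
characteristic with $x_1=0$ and $v=(0,V,0)$, $V>0$, is hyperbolic, with
exponents $\pm\e^{-1}\sqrt{B_*V}$. Collisions damp it at the rate
$\e^{-2}V^\gamma$, and a Gaussian weight that decreases in time adds a rate
of order $V^2$. For $V=\e^{-s}$, the stretching exceeds both rates when
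\[
\frac2{1-2\gamma}<s<\frac23 .
\]
This interval is nonempty exactly when $\gamma<-1$. The computation is only
a motivation and is not used below. It suggests that weights in $(t,v)$
alone will not give uniform bounds on derivatives, and that one should use
the escape of fast particles from the field.

\subsubsection{Weighted estimate}
Two ideas come from Wu, Zhou and Li \cite{WZL}. First, the weighted norm is
allowed to be singular in $\e$. The loss is recovered in the unweighted
energy estimate from the microscopic dissipation. Second, the collision
damping is interpolated with the damping produced by the time-velocity
weight of Duan, Yang and Zhao \cite{DYZ}. This controls the streaming
commutator, provided each velocity derivative carries a suitable decaying
factor. In \cite{WZL} these ideas are carried out in $W^{2,\infty}$. Here we
use $L^2$-based norms, which suit Maxwell's equations.

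The magnetic commutator then leaves a growth rate
$\e^{-1}\Phi\ang v^{7/4}$. To absorb it we multiply the weight by
$e^{-a(t,x)\cdot v}$, where $a$ is bounded and $\nabla a\gtrsim\Psi I$.
Transport produces the dissipation $\e^{-1}\Psi|v|^2$. Since $a\cdot v$ is a
collision invariant, the collision estimates survive. Dissipation from a
weight in $x\cdot v$ was used by Deng and Duan \cite{DD} in bounded domains,
and is related to Alinhac's ghost weight \cite{Alinhac}. The new points here
are its use against the Lorentz commutator and its adaptation to the light
cone. The polynomial hierarchy in our weight follows Guo \cite{GuoVPL}.
Allowing the top weighted norm to grow in time follows \cite{Duan,DLYZ}.

\subsubsection{Time decay and localization}
It remains to prove $\Phi\ll\Psi$. Inside the light cone this is a matter of
time decay. We obtain it from a Fourier Lyapunov functional as in \cite{DS},
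a time-frequency multiplier as in \cite{DYZ}, and a negative Sobolev norm as
in \cite{GW}. Outside the cone, the whole solution cannot be localized
uniformly, because sound travels at speed of order $1/\e$. However,
$(g,E,B)$ solves a system that is linear once $h$ is given and has no
acoustic mode. This part can be localized.

Section \ref{sec-weighted} proves the weighted estimate, and Section
\ref{sec-decay} proves decay and localization. Both are a priori estimates
for solutions on $[0,T]$ in the class of Lemma \ref{lem-local}, with data
for which $\delta<\infty$. The theorems are proved in Section
\ref{sec-global}.

\section{Weighted $H^N_{x,v}$ Energy Estimate}\label{sec-weighted}

For a parameter $0<\eta\le\frac12$, define
\begin{gather*}
\widetilde\vartheta(t)=\vartheta\big(1+(1+t)^{-1/9}\big),\qquad
\tau(t)=(1+t)^{-10/9},\qquad
a_i(t,x)=\eta\int_0^{x_i/(1+t)}\ang y^{-3/2}\dd y,\\
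m(t,v)=\ang v^{-3}+(1+t)^{-1/2}\ang v^{-3/4},\qquad
w_{r,s}=\ang v^{7(N-r)}(\eta m)^s\,e^{\widetilde\vartheta|v|^2-a\cdot v}.
\end{gather*}
In front of $\pab f$, the symbol $w$ means $w_{r,s}$ with
$r=|\alpha|+|\beta|$ and $s=|\beta|$. Set
\[
\cW_\ell(f)=\sum_{|\alpha|+|\beta|\le\ell}\|w\pab f\|^2,\qquad
\cH_\ell(f)=\sum_{|\alpha|+|\beta|\le\ell}\|w\pab f\|_\nu^2 .
\]
We omit the argument $f$ for the solution.

\begin{proposition}\label{prop-weighted}
There are $\eta,\delta_1,c,C>0$ such that, whenever
\begin{equation}\label{apriori}
\|(E,B)\|_{H^N}+\e\cW_{N-1}^{1/2}+\sup_x\frac\Phi\Psi\le\delta_1,
\end{equation}
we have, for $\ell=N-1$ and $\ell=N$,
\begin{equation}\label{weighted}
\e^2\ddt\cW_\ell+c\cH_\ell\le C\|\nu^{1/2}f\|_{H^\ell}^2+C\e^2\|E\|_{H^\ell}^2 .
\end{equation}
\end{proposition}

\subsection{The Weight and the Collision Operators}

The field $a$ and its space derivatives are bounded, and
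\begin{equation}\label{shift}
|\partial_ta|\lesssim\frac\eta{1+t},\qquad
v\cdot\nabla(a\cdot v)\ge\eta\Psi|v|^2 .
\end{equation}
Since $\eta m\le1$, the weight $w_{r,s}$ is nonincreasing in $r$ and in $s$.
The definitions also give
\begin{equation}\label{ratios}
w_{r,s}=\eta m\,w_{r,s-1},\qquad
w_{r,s}\le\frac{(1+t)^{1/2}\ang v^{3/4}}\eta\,w_{r,s+1},\qquad
\ang v^4w_{r,s}\le\frac1\eta\,w_{r-1,s+1}.
\end{equation}
For $0\le s\le r\le N$ we have
\begin{equation}\label{size}
c_\eta e^{\vartheta|v|^2/2}\le\nu^{1/2}w_{r,s}\lesssim w_{r,s}
\lesssim e^{3\vartheta|v|^2}.
\end{equation}
In particular $\|f\|_{\ell,\vartheta/2}^2\le C_\eta\cH_\ell\lesssim
C_\eta\cW_\ell$. Each of the first two space derivatives of the weight
costs at most a factor $\ang v$. Hence the embedding $H^2\subset L^\infty$
gives, for $r=|\alpha|+|\beta|\le N-2$ and $s=|\beta|$,
\begin{equation}\label{embedding}
\sup_x|w_{r+2,s}\pab f|_2^2\lesssim\cW_{r+2}(f),\qquad
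\sup_x|w_{r+2,s}\pab f|_\nu^2\lesssim\cH_{r+2}(f).
\end{equation}

Put $d=\e^{-2}\nu+\tau|v|^2$. Then
$d\gtrsim\e^{-2}\ang v^{-3}+\tau\ang v^2$. The geometric means of these two
terms with exponents $(\frac{11}{20},\frac9{20})$ and $(\frac15,\frac45)$
are $\e^{-11/10}(1+t)^{-1/2}\ang v^{-3/4}$ and
$\e^{-2/5}(1+t)^{-8/9}\ang v$. Therefore
\begin{equation}\label{damping}
\frac m\e+\frac{\ang v}{1+t}\lesssim d .
\end{equation}

After the substitution $v_*\mapsto v-v_*$, the Leibniz rule shows that
$\partial_\beta\Gamma(\phi,\psi)$ is a linear combination of terms
$\Gamma^{\beta_0}(\partial_{\beta_1}\phi,\partial_{\beta_2}\psi)$ with
$\beta_0+\beta_1+\beta_2=\beta$, where
\[
\Gamma^{\beta_0}(\phi,\psi)=2\iint b\,(\partial_{\beta_0}\sm)(v_*)
\big[\phi(v')\psi(v_*')-\phi(v)\psi(v_*)\big]\dd\omega\dd v_* .
\]
We write $G(v)=e^{-|v|^2/10}$, so that $|\partial_{\beta_0}\sm|\lesssim G^2$.

\begin{lemma}\label{lem-linear}
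Let $w=w_{r,s}$ with $s=|\beta|\le r\le N$. Uniformly in $t$, $x$ and $\eta$,
\[
\ang{w^2\partial_\beta Lf,\partial_\beta f}\ge\frac12|w\partial_\beta f|_\nu^2
-C\sum_{\beta'<\beta}|w\partial_{\beta'}f|_\nu^2-C\mathbf 1_{\beta=0}|f|_\nu^2 .
\]
\end{lemma}

\begin{proof}
The expression $\partial_\beta Kf$ is the sum of $K\partial_\beta f$ and of
terms $K'\partial_{\beta'}f$ with $\beta'<\beta$. Each of $K$ and $K'$ is a
sum of collision integrals. In them the unknown is evaluated at $v'$, $v_*'$
or $v_*$, and is multiplied by two Gaussian factors, each $\lesssim G^2$.
These factors are evaluated at $(v_*,v_*')$, $(v_*,v')$ and $(v_*,v)$
respectively. Conservation of momentum and energy gives
\[
\frac{w(v)}{w(v')}\lesssim e^{3\vartheta(|v_*|^2+|v_*'|^2)},\qquad
\frac{w(v)}{w(v_*')}\lesssim e^{3\vartheta(|v_*|^2+|v'|^2)}.
\]
Also $w(v)/w(v_*)\lesssim e^{3\vartheta(|v|^2+|v_*|^2)}$. Thus, after
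conjugation by $w$, both Gaussian factors are still $\lesssim G$.

The maps sending $(v,v_*)$ to $(v',v_*')$, $(v_*',v')$ and $(v_*,v)$
preserve $b\dd v\dd v_*\dd\omega$. Each preserves the corresponding product
of two factors $G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Kbound}
|\ang{w^2K\phi,\psi}|+|\ang{w^2K'\phi,\psi}|
\lesssim|\nu_1^{1/2}w\phi|_2\,|\nu_1^{1/2}w\psi|_2,
\end{equation}
where $\nu_1(v)=\iint b\,G(v_*)[G(v_*')+G(v')+G(v)]\dd\omega\dd v_*$. Since
$|v_*'|\ge|v\cdot\omega|$ and $|v'|\ge|v\times\omega|$, integration in
$\omega$ gives $\nu_1\lesssim\nu/\ang v$. Together with
$|\partial_\beta\nu|\lesssim\nu$, this controls all terms with
$\beta'<\beta$.

Let $\phi=\partial_\beta f$, and let $\chi_R$ be the indicator of
$\{|v|\le R\}$. For a large fixed $R$, \eqref{Kbound} gives
\[
|\ang{w^2K\phi,\phi}|\le\tfrac18|w\phi|_\nu^2
+|\ang{w^2\chi_RK\chi_R\phi,\phi}| .
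\]
On $\{|v|\le R\}$ we have $w\sim\eta^s$ and $\nu\sim1$. This finishes the
case $\beta=0$.

For $\beta\ne0$ we use the compactness of $\chi_RK\chi_R$ on $L^2_v$. To see
it, remove the set $|v-v_*|\le\varsigma$ from the collision integrals. By
the argument above, this changes $K$ by $O(\varsigma^{3+\gamma})$ in norm.
On the remaining set, $b\le C_\varsigma|(v-v_*)\cdot\omega|$. The remaining
operator is therefore dominated by the hard-sphere integral operators. Their
kernels are $O(|v-v_1|^{-1})$ on bounded sets \cite{CIP}, hence square
integrable there.

By compactness, for each $\varsigma>0$,
\[
|\chi_RK\chi_R\phi|_2\le\varsigma|\chi_R\phi|_2
+C_\varsigma|\phi|_{H^{-1}(|v|<R)} .
\]
The last norm is at most $|\chi_R\partial_{\beta'}f|_2$ for some
$\beta'<\beta$. A small choice of $\varsigma$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-nonlinear}
We have
\begin{equation}\label{Gamma0}
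|\nu^{-1/2}\Gamma(\phi,\psi)|_2\lesssim
\min\big\{|\phi|_2|\psi|_{H^2_v},\ |\phi|_{H^2_v}|\psi|_2\big\}.
\end{equation}
For $\ell\in\{N-1,N\}$ and $|\alpha|+|\beta|\le\ell$,
\begin{equation}\label{Gammaw}
\|\nu^{-1/2}w\pab\Gamma(\phi,\psi)\|^2\le
C_\eta\big(\cW_{N-1}(\phi)\cH_\ell(\psi)+\cH_\ell(\phi)\cW_{N-1}(\psi)\big).
\end{equation}
Both bounds hold for the gain and loss terms separately.
\end{lemma}

\begin{proof}
\emph{Step 1. An estimate in velocity.}
Suppose that $W\lesssim e^{|v|^2/20}$ and that, for all collisions,
\[
W(v)\lesssim G(v_*)^{-1}\sum_lW_1^l(v')W_2^l(v_*'),
\]
where the sum is finite. This includes the trivial collision $v'=v$, so the
loss term is covered by the argument for the gain term. We claim that
\begin{equation}\label{bilinear}
\begin{split}
|\nu^{-1/2}W\Gamma^{\beta_0}(\phi,\psi)|_2\lesssim{}&
\sum_l\min\big\{|W_1^l\phi|_\nu|W_2^l\psi|_2,\ |W_1^l\phi|_2|W_2^l\psi|_\nu\big\}\\
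&+\min\big\{|\phi|_\nu|\psi|_\infty,\ |\phi|_\infty|\psi|_\nu\big\}.
\end{split}
\end{equation}
For the part $|v-v_*|\ge1$, the Cauchy--Schwarz inequality in $(v_*,\omega)$
bounds the square of the left side by
\[
C\sum_l\iiint\ang{v-v_*}^\gamma G(v_*)\,
|W_1^l\phi|^2(v')\,|W_2^l\psi|^2(v_*')\dd\omega\dd v_*\dd v .
\]
We have $\ang{v-v_*}^\gamma G(v_*)\lesssim\min\{\nu(v'),\nu(v_*')\}$. The
change of variables to $(v',v_*')$ gives the first line of \eqref{bilinear}.

For $|v-v_*|\le1$ we use $W(v)G(v_*)\lesssim1$. The same argument gives the
bound
\[
C\iint_{|v-v_*|\le1}|v-v_*|^\gamma\nu(v)\nu(v_*)
|\phi(v)|^2|\psi(v_*)|^2\dd v_*\dd v .
\]
Since $\gamma>-3$, this gives the second line. Taking all weights equal to
$1$ proves \eqref{Gamma0}.

\emph{Step 2. The weighted estimate.}
Let $r=|\alpha|+|\beta|$ and $s=|\beta|$. In a Leibniz term, let the factors
$\phi_1,\phi_2$ carry $r_1,r_2$ derivatives, of which $s_1,s_2$ are in $v$.
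Then $r_1+r_2\le r$ and $s_1+s_2\le s$. The exponent
$\widetilde\vartheta|v|^2-a\cdot v$ is a collision invariant. Moreover,
\[
\ang v\le\ang{v'}+\ang{v_*'},\qquad
m(v)\le\ang{v_*}^3\min\{m(v'),m(v_*')\}.
\]
It follows that
\[
w_{r,s}(v)\lesssim G(v_*)^{-1}\big[w_{r,s_1}(v')w_{N,s_2}(v_*')
+w_{N,s_1}(v')w_{r,s_2}(v_*')\big].
\]
Apply \eqref{bilinear}. By symmetry, it suffices to treat the product of
$w_{r,s_1}\phi_1$ and $w_{N,s_2}\phi_2$.

If $r_2\le N-3$, put the second factor in $L^\infty_xL^2_v$ by
\eqref{embedding}, and the first in the norm $\|\cdot\|_\nu$. Otherwise
$r_1\le2$ and $r\ge N-2\ge r_1+2$. Then \eqref{embedding} applies to the
first factor, and we put the second in $\|\cdot\|_\nu$.

In the last term of \eqref{bilinear}, put the factor of lower order in
$L^\infty_{x,v}$. This requires at most $\lfloor N/2\rfloor+4\le N-1$
derivatives. This proves \eqref{Gammaw}.
\end{proof}

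\subsection{Proof of Proposition \ref{prop-weighted}}

Let
$D_\pm=\partial_t+\e^{-1}v\cdot\nabla\pm(E+\e^{-1}v\times B)\cdot\nabla_v$.
The kinetic equation reads
\begin{equation}\label{transport}
D_\pm f_\pm=\pm\frac12E\cdot vf_\pm\pm\frac1\e E\cdot v\sm
-\frac1{\e^2}(Lf)_\pm+\frac1\e\Gamma(f_\pm,h).
\end{equation}
The vector field of $D_\pm$ is divergence free in $(x,v)$. Hence, for
$\phi=\pab f_\pm$,
\begin{equation}\label{identity}
\frac12\ddt\|w\phi\|^2=\iint(D_\pm\log w)\,w^2\phi^2+\iint w^2\phi\,D_\pm\phi .
\end{equation}
We sum over both signs and over $|\alpha|+|\beta|\le\ell$, and write
$Z^2=\sum|w\pab f|^2$ pointwise. Constants written $C$ are independent of
$\eta$.

\emph{Step 1. The derivative of the weight.}
We have $\partial_tm\le0$ and
$|\nabla_v\log w|\lesssim\ang v$. Also $\nabla_v\log w+a$ is parallel to
$v$, hence orthogonal to $v\times B$. By \eqref{shift} and \eqref{damping},
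\[
D_\pm\log w\le-\frac\vartheta9\tau|v|^2-\frac\eta\e\Psi|v|^2
+C\eta d+\frac C\e\Phi\ang v .
\]

\emph{Step 2. The streaming commutator.}
It is bounded by $C\e^{-1}\sum_i|\partial^{\alpha+e_i}_{\beta-e_i}f|$. By
the first relation in \eqref{ratios} and by \eqref{damping}, it contributes
at most $C\eta\iint dZ^2$.

\emph{Step 3. The force terms.}
The commutator with the force and the derivatives of $E\cdot vf$ are sums of
terms bounded by
\[
C\e^{-1}\ang v\,|\partial^{\alpha_1}(E,B)|\,
|\partial^{\alpha-\alpha_1}_{\beta'}f|,\qquad|\beta'|\le|\beta|+1,
\]
with $|\beta'|\le|\beta|$ if $\alpha_1=0$. For $|\alpha_1|\le1$, the
monotonicity of the weights and the second relation in \eqref{ratios} bound
their contribution by
\[
\frac C{\eta\e}\iint\Phi\ang v^{7/4}Z^2 .
\]

For $|\alpha_1|\ge2$, the derivative of $f$ has order at most
$|\alpha|+|\beta|-1$. The third relation in \eqref{ratios} then turns the
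factor $\ang v$ into $\ang v^{-3}\lesssim\nu$. If $|\alpha_1|\le N-2$, put
the field in $L^\infty$. If $|\alpha_1|\ge N-1$, the derivative of $f$ has
order at most $2$, while $|\alpha|+|\beta|\ge9$. In this case put the field
in $L^2$ and use \eqref{embedding}. These terms contribute at most
$C_\eta\e^{-1}\|(E,B)\|_{H^N}\cH_\ell$.

\emph{Step 4. The remaining terms.}
By Lemma \ref{lem-linear} and $w_{r,s}\le2\eta w_{r,s-1}$, the operator $L$
contributes at most
\[
-\Big(\frac12-C\eta^2\Big)\e^{-2}\cH_\ell+C\e^{-2}\|\nu^{1/2}f\|_{H^\ell}^2 .
\]
The term $\e^{-1}E\cdot v\sm$ contributes at most
$\frac18\e^{-2}\cH_\ell+C\|E\|_{H^\ell}^2$. By \eqref{Gammaw}, the quadratic
term contributes at most $C_\eta\e^{-1}\cW_{N-1}^{1/2}\cH_\ell$.

Now fix $\eta$ so small that all errors $C\eta d$ and $C\eta^2\e^{-2}\nu$
are absorbed. Using \eqref{apriori} and $\ang v^{7/4}\le1+|v|^2$, we obtain
\begin{align*}
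\ddt\cW_\ell+c\iint\Big(d+\frac\eta\e\Psi|v|^2\Big)Z^2
\le{}&C_\eta\delta_1\iint\Big(\frac\nu{\e^2}+\frac\Psi\e(1+|v|^2)\Big)Z^2\\
&+\frac C{\e^2}\|\nu^{1/2}f\|_{H^\ell}^2+C\|E\|_{H^\ell}^2 .
\end{align*}
We have $\e^{-1}\Psi\lesssim\e^{-2}\nu+\e^{-1}\Psi|v|^2$. So the first term
on the right is absorbed when $\delta_1$ is small. Multiplication by $\e^2$
gives \eqref{weighted}. \qed

The parameter $\eta$ is fixed from now on.

\section{Energy Estimate with Time Decay}\label{sec-decay}

We first record the moments of the nonlinear terms. The collision invariants
and integration by parts in $v$ give
\begin{equation}\label{moments}
\begin{gathered}
\ang{\Gamma(\phi,\psi),\sm}=\ang{\cF\phi,\sm}=0,\qquad P_1\Gamma(h,h)=0,\\
-\ang{\cF g,v\sm}=\tfrac12(nE+j\times B),\qquad
-\ang{\cF g,\tfrac12|v|^2\sm}=\tfrac\e2E\cdot j .
\end{gathered}
\end{equation}
Thus $PS$ is bilinear in $(n,j)$ and $(E,B)$, with coefficients bounded
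uniformly in $\e$. We set
\begin{gather*}
\mathsf A=\Big(v\otimes v-\frac{|v|^2}3I\Big)\sm,\qquad
\mathsf C=v\frac{|v|^2-5}2\sm,\\
|S|_*^2=\sum_\pm\sum_{|\beta|\le3}|\ang{S_\pm,v^\beta\sm}|^2,\qquad
p(k)=\frac{|k|^2}{\ang k^4}.
\end{gather*}

\subsection{A Lyapunov Functional in Fourier Space}

\begin{lemma}\label{lem-Fourier}
There is a quadratic form
$\cE_k\sim|\hat U|^2:=|\hat f|_2^2+|\hat E|^2+|\hat B|^2$ such that
\begin{equation}\label{Lyapunov}
\partial_t\cE_k+c\cD_k\le2\re\ang{\hat S,\hat f}+C\e^2|\hat S|_*^2,
\end{equation}
where
\[
\cD_k=\frac1{\e^2}|\hat f^\perp|_\nu^2+\frac{|k|^2}{\ang k^2}|P\hat f|_2^2
+|\hat n|^2+\frac{|\hat E|^2}{\ang k^2}+p|\hat B|^2 .
\]
\end{lemma}

\begin{proof}
The terms $\re(\hat E|\hat j)$ cancel in the basic energy identity. So
\eqref{coercive} gives
\begin{equation}\label{basic}
\partial_t|\hat U|^2+c\e^{-2}|\hat f^\perp|_\nu^2\le2\re\ang{\hat S,\hat f}.
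\end{equation}
Put
\[
\mathfrak r=(|k|+\e^{-1})|\hat f^\perp|_\nu+\e|\hat S|_*,\qquad
\mathfrak e=\e^{-2}|\hat f^\perp|_\nu^2+\e^2|\hat S|_*^2 .
\]
Then $\mathfrak r^2/\ang k^2+|\hat j|^2\lesssim\mathfrak e$. The moments
$\Theta=\ang{\hat h,\mathsf A}$, $\Lambda=\ang{\hat h,\mathsf C}$ and
$J=\e\hat j$ are $O(|\hat f^\perp|_\nu)$. Taking moments in \eqref{pert}, we
find
\begin{align*}
&\e\partial_t\hat\rho+ik\cdot\hat u=0,
&&\e\partial_t\hat u+ik(\hat\rho+\hat\theta)=O(\mathfrak r),\\
&\e\partial_t\hat\theta+\tfrac23ik\cdot\hat u=O(\mathfrak r),
&&\e\partial_t\Theta+i\big(k\otimes\hat u+\hat u\otimes k
  -\tfrac23(k\cdot\hat u)I\big)=O(\mathfrak r),\\
&\e\partial_t\Lambda+\tfrac52ik\hat\theta=O(\mathfrak r),
&&\e\partial_tJ+ik\hat n-2\hat E=O(\mathfrak r),\qquad
  \e\partial_t\hat n+ik\cdot J=0 .
\end{align*}
Define
\begin{gather*}
I_1=\ang k^{-2}\re\big[(\Theta|ik\otimes\hat u)+(\Lambda|ik\hat\theta)
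 +c_1(\hat u|ik\hat\rho)\big],\\
I_2=\ang k^{-2}\re(J|ik\hat n-2\hat E),\qquad
I_3=-\ang k^{-4}\re(\hat E|ik\times\hat B).
\end{gather*}
All three are $O(|\hat U|^2)$.

In $\e\ang k^2\partial_tI_1$, the first two products yield
$-|k|^2|\hat u|^2-\frac13|k\cdot\hat u|^2-\frac52|k|^2|\hat\theta|^2$. The
third yields
$c_1(-|k|^2|\hat\rho|^2-|k|^2\re(\hat\theta|\hat\rho)+|k\cdot\hat u|^2)$.
The errors are $O(\mathfrak r|k||P_1\hat h|_2+\mathfrak r^2)$. For a small
fixed $c_1$, therefore,
\[
\e\partial_tI_1\le-c|k|^2\ang k^{-2}|P_1\hat h|_2^2+C\mathfrak e .
\]
Gauss's law gives
$|ik\hat n-2\hat E|^2=(|k|^2+4)|\hat n|^2+4|\hat E|^2$. Also
\[
|\e\partial_t(ik\hat n-2\hat E)|\le(|k|^2+2)|J|+2\e|k||\hat B| .
\]
Hence
\[
\e\partial_tI_2\le-\tfrac12|\hat n|^2-2\ang k^{-2}|\hat E|^2
+\tfrac14p|\hat B|^2+C\mathfrak e .
\]
Finally, Maxwell's equations and $k\cdot\hat B=0$ give
\[
\partial_tI_3\le-\tfrac12p|\hat B|^2+\ang k^{-2}|\hat E|^2+C\mathfrak e .
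\]
Take $\cE_k=|\hat U|^2+c_2(\e I_1+\e I_2+I_3)$ with $c_2$ small, and use
\eqref{basic}.
\end{proof}

\subsection{Time Decay Estimate of Energy}

For a parameter $0<\eta'\le1$, introduce the multipliers
\[
M_0(k)=\sum_{|\alpha|\le N}k^{2\alpha},\qquad
M_1(t,k)=\frac{\ang k^{14}}{|k|^2}\big(1+\eta'tp(k)\big)^3 .
\]
For scalar or Hilbert space valued $\phi$, put
$\dn\phi^2=\int M_1|\hat\phi|^2\dd k$. Define
\[
\cE=\int(M_0+M_1)\cE_k\dd k,\qquad\cD=\int(M_0+M_1)\cD_k\dd k .
\]
With constants independent of $\eta'$, we have
$\cE\sim\|U\|_{H^N}^2+\dn U^2$ and
\begin{equation}\label{Dcontrols}
\begin{split}
\cD\gtrsim{}&\e^{-2}\|\nu^{1/2}f^\perp\|_{H^N}^2+\|Pf\|_{H^N}^2
+\|(n,j)\|_{H^N}^2+\|(E,B)\|_{H^{N-1}}^2\\
&+\e^{-2}\dn{\nu^{1/2}f^\perp}^2+\dn{(n,j)}^2 .
\end{split}
\end{equation}
The low frequencies of $Pf$ and $B$ are controlled because $M_1\ge|k|^{-2}$.
Our bootstrap quantity is
\[
X(T)=\sup_{t\le T}\Big\{\cE+\e^2\cW_{N-1}+\frac{\e^2\cW_N}{(1+t)^2}\Big\}
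+\int_0^T\Big\{\cD+\cH_{N-1}+\frac{\cH_N}{(1+t)^2}\Big\}\dd t .
\]

\begin{proposition}\label{prop-energy}
There is a constant $C_0$ such that, for all sufficiently small $\eta'$, the
condition $X=X(T)\le1$ implies
\[
\sup_{t\le T}\cE+\int_0^T\cD\dd t\le
C_0\delta^2+C_0\eta'\int_0^T\cH_{N-1}\dd t+C(\eta')X^{3/2}.
\]
\end{proposition}

In the rest of this section, implicit constants may depend on $\eta'$ unless
stated otherwise. We first describe the norm $\dn\cdot$.

\begin{lemma}\label{lem-norm}
We have
$\dn\phi\sim\|\phi\|_{\dot H^{-1}}+\|\phi\|_{H^6}
+(1+t)^{3/2}\|\nabla^2\phi\|_{H^1}$. Consequently,
\begin{equation}\label{decay}
\sum_{l=0}^2(1+t)^{\frac{1+l}2}\|\nabla^l\phi\|
+(1+t)^{\frac54}\|\phi\|_{L^\infty_x}
+(1+t)^{\frac32}\|\nabla\phi\|_{L^\infty_x}\lesssim\dn\phi .
\end{equation}
For scalar $\phi$ and Hilbert space valued $\psi$,
\begin{equation}\label{product}
\dn{\phi\psi}\lesssim\dn\phi
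\big(\|\psi\|_{H^6}+(1+t)^{1/4}\|\nabla^2\psi\|_{H^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The equivalence follows from
$M_1\sim|k|^{-2}+\ang k^{12}+t^3|k|^4\ang k^2$. Interpolation and the
inequality
$\|\phi\|_{L^\infty}^2\lesssim\|\nabla\phi\|\|\nabla^2\phi\|$ give
\eqref{decay}. For \eqref{product}, use the algebra property of $H^6$ and
the bounds
\begin{gather*}
\|\phi\psi\|_{\dot H^{-1}}\lesssim\|\phi\psi\|_{L^{6/5}}
 \le\|\phi\|\|\psi\|_{L^3},\\
\|\nabla^2(\phi\psi)\|_{H^1}\lesssim
\|\phi\|_{L^\infty}\|\nabla^2\psi\|_{H^1}
+\|\nabla^2\phi\|_{H^1}\|\psi\|_{H^4}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-energy}]
Integrating \eqref{Lyapunov} against $M_0+M_1$ gives
\begin{gather*}
\ddt\cE+c\cD\le C\int\partial_tM_1|\hat U|^2\dd k+\mathcal N_0+\mathcal N_1,\\
\mathcal N_i=\int M_i\big(2\re\ang{\hat S,\hat f}+C\e^2|\hat S|_*^2\big)\dd k .
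\end{gather*}
For $M_0$, the contribution of \eqref{basic} is computed in physical space,
by the energy identity for $\partial^\alpha f$. The corrections $I_l$
involve only moments of $S$. Thus no derivative of order $N+1$ is required.

\emph{Step 1. The derivative of the multiplier.}
Constants in this step are independent of $\eta'$. With $z=1+\eta'tp$, we
have $\partial_tM_1=3\eta'\ang k^{10}z^2\le3\eta'pM_1$. Hence the
contribution of $(Pf,E,B)$ is at most $C\eta'\cD$. For $f^\perp$ we use
$z^2\le\ang v^{-3}z^3+\ang v^6$, which gives
\[
\int\partial_tM_1|\hat f^\perp|_2^2\dd k
\le C\eta'\cD+C\eta'\|\ang v^3f^\perp\|_{H^5}^2
\le C\eta'(\cD+\cH_{N-1}).
\]
The terms $C\eta'\cD$ are absorbed when $\eta'$ is small.

\emph{Step 2. Estimate of $\mathcal N_0$.}
Let $|\alpha|\le N$. Apply \eqref{Gamma0}, with the factor of lower order in
$L^\infty_xH^2_v$. This gives
\[
\|\nu^{-1/2}\partial^\alpha\Gamma(f_\pm,h)\|\lesssim(\cE\cH_{N-1})^{1/2}.
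\]
By \eqref{moments}, this term is paired only with $\partial^\alpha f^\perp$.
It therefore contributes $O((\cE\cH_{N-1}\cD)^{1/2})$.

Write $\partial^\alpha(\cF f)=\cF\partial^\alpha f+\mathcal C_\alpha$. The
transport part of $\cF$ is antisymmetric, so
\[
\Big|\iint\partial^\alpha f_\pm\,\cF\partial^\alpha f_\pm\Big|
\lesssim\|E\|_{L^\infty}\|\ang v^{5/2}\partial^\alpha f\|\|\partial^\alpha f\|_\nu
\lesssim\|E\|_{L^\infty}(\cH_N\cD)^{1/2}.
\]
In $\mathcal C_\alpha$, a derivative of $f$ of order $N$ occurs only with
exactly one derivative on the field. In the other terms we put the field in
$L^\infty$ if it carries at most $N-2$ derivatives, and in $L^2$ otherwise.
Thus
\[
\e\|\nu^{-1/2}\mathcal C_\alpha\|\lesssim
\|\nabla(E,B)\|_{L^\infty}\cH_N^{1/2}+(\cE\cH_{N-1})^{1/2}.
\]
This controls the pairing with $\partial^\alpha f^\perp$, since
$\|\partial^\alpha f^\perp\|_\nu\lesssim\e\cD^{1/2}$. By \eqref{moments},
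the pairing of $(-\mathcal C_{\alpha,+},\mathcal C_{\alpha,-})$ with
$P\partial^\alpha f$ is at most
\[
C\|(E,B)\|_{H^N}\|(n,j)\|_{H^N}\|Pf\|_{H^N}\lesssim\cE^{1/2}\cD .
\]
In the moments $|\partial^\alpha S|_*$ we integrate $\nabla_v$ by parts, and
obtain
$\e^2\int M_0|\hat S|_*^2\dd k\lesssim\cE(\cD+\cH_{N-1})$. By \eqref{decay}
and $\cE\le1$, these bounds give
\[
\mathcal N_0\lesssim\cE^{1/2}(\cD+\cH_{N-1})
+\cE^{1/2}\cD^{1/2}\frac{\cH_N^{1/2}}{1+t}.
\]
Hence $\int_0^T\mathcal N_0\dd t\lesssim X^{3/2}$.

\emph{Step 3. Estimate of $\mathcal N_1$.}
Splitting $f=f^\perp+Pf$, we have
\begin{equation}\label{N1}
\mathcal N_1\lesssim\e\dn{\nu^{-1/2}S}\cD^{1/2}+\e^2\dn{\nu^{-1/2}S}^2
+\dn{PS}\cE^{1/2}.
\end{equation}
By \eqref{moments}, \eqref{Dcontrols} and \eqref{product},
\[
\dn{PS}\lesssim\dn{(n,j)}
\big(\|(E,B)\|_{H^6}+(1+t)^{-5/4}\cE^{1/2}\big)
\lesssim\cD+(1+t)^{-5/4}(\cE\cD)^{1/2}.
\]
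The time integral of this is $O(X)$.

Next,
\[
\dn{\nu^{-1/2}\Gamma(f_\pm,h)}\lesssim\dn f\,\cH_{N-1}^{1/2}.
\]
For the $\dot H^{-1}$ and $H^6$ norms, this follows from \eqref{Gamma0} as
in Lemma \ref{lem-norm}. For derivatives of orders $2$ and $3$, put the
factor with more derivatives in $L^2_v$. It is then controlled by
$\|\nabla^2f\|_{H^1}$, in $L^2_x$ if it has two or three derivatives and in
$L^\infty_x$ if it has one. The other factor is controlled by
$\cH_{N-1}^{1/2}$.

Finally, $\e\nu^{-1/2}\cF f$ is a sum of products of a component of $(E,B)$
with a function $\psi$. Each $\psi$ is $f$ or $\partial_{v_i}f$ multiplied
by a function of $v$ of size $O(\ang v^{5/2})$. We have
$\|\psi\|_{H^6}^2\lesssim\cH_{N-1}$. Integration by parts in $v$ gives
\[
\|\nabla^2\psi\|_{H^1}^2\lesssim\|\nabla^2f\|_{H^1}\|f\|_{5,\vartheta/2}
\lesssim(1+t)^{-3/2}(\cE\cH_{N-1})^{1/2}.
\]
With \eqref{product} we conclude that
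\[
\e^2\dn{\nu^{-1/2}S}^2\lesssim\cE\cH_{N-1}
+(1+t)^{-1}\cE^{3/2}\cH_{N-1}^{1/2}.
\]
The time integral of this is $O(X^2)$. Thus \eqref{N1} gives
$\int_0^T\mathcal N_1\dd t\lesssim X^{3/2}$. Since $\cE(0)\le C\delta^2$
with $C$ independent of $\eta'$, the proposition follows.
\end{proof}

\subsection{Pointwise Estimate of the Electromagnetic Field}

\begin{proposition}\label{prop-field}
If $X=X(T)\le1$, then $\Phi\le C(\eta')(\delta+X^{1/2})\Psi$ on
$[0,T]\times\R^3$.
\end{proposition}

\begin{proof}
For $|x|\le2(1+t)$ we have $\Psi\sim(1+t)^{-1}$, and the claim follows from
\eqref{decay}. For the exterior region, set
\[
\chi=\ang{(|x|-t)_+}^3,\qquad Y=\|\chi(E,B)\|^2+2\|\chi g\|^2 .
\]
We use only that $\partial_t\chi=-|\nabla\chi|$ and
$|\nabla\chi|\le3\chi^{2/3}$. Both properties hold for $\min\{\chi,R\}$, so
the computation is justified by letting $R\to\infty$.

The function $g$ solves
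\[
\partial_tg+\frac1\e v\cdot\nabla g-\frac1\e E\cdot v\sm+\frac1{\e^2}L_2g
=S_g:=\frac1\e\Gamma(g,h)-\cF h,\qquad P_2S_g=0 .
\]
In $Y'$, the Poynting flux is absorbed by the term with $\partial_t\chi$,
and the terms $\chi^2E\cdot j$ cancel. By \eqref{coercive},
\[
Y'+\frac c{\e^2}\|\chi g^\perp\|_\nu^2\le
\frac2\e\iint v\cdot\nabla(\chi^2)\,g^2+4\iint\chi^2S_g\,g^\perp .
\]
The key cancellation is $\int v(P_2g)^2\dd v=0$. It gives
$|\int vg^2\dd v|\lesssim|g^\perp|_\nu|\ang v^{5/2}g|_2$. Moreover,
\eqref{Gamma0} and Sobolev embedding give, at each $x$,
\[
\e|\nu^{-1/2}S_g|_2\lesssim(|g|_2+|(E,B)|)\,\cH_{N-1}^{1/2}.
\]
By the inequalities of Young and H\"older,
\[
Y'\lesssim\|\chi^{2/3}\ang v^{5/2}g\|^2+Y\cH_{N-1}
\lesssim Y^{2/3}\cH_{N-1}^{1/3}+Y\cH_{N-1}.
\]
Apply Gr\"onwall's lemma to $Y^{1/3}$, using $\int_0^T\cH_{N-1}\le X\le1$.
We obtain $Y(t)^{1/3}\lesssim\delta^{2/3}+t^{2/3}X^{1/3}$, so that
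\[
Y(t)^{1/2}\lesssim(\delta+X^{1/2})(1+t).
\]

Let $|x|\ge2(1+t)$, and let $\Omega_x$ be the unit ball centered at $x$. On
$\Omega_x$ we have $\chi\ge(|x|/2)^3$. Hence
$\|(E,B)\|_{L^2(\Omega_x)}\lesssim(\delta+X^{1/2})|x|^{-2}$. The
Gagliardo--Nirenberg inequality gives
\[
\|(E,B)\|_{W^{1,\infty}(\Omega_x)}\lesssim
\|(E,B)\|_{L^2(\Omega_x)}^{3/4}\|(E,B)\|_{H^{10}}^{1/4}
\lesssim(\delta+X^{1/2})|x|^{-3/2}.
\]
In this region $\Psi\sim(1+t)^{1/2}|x|^{-3/2}$, which completes the proof.
\end{proof}

\section{Global Solutions and Limit to the Incompressible NSFM System}
\label{sec-global}

\subsection{Local Solutions}\label{sec-local}

\begin{lemma}\label{lem-local}
Fix $\e$, $R$ and $\bar t$. Let data at a time $t_0\in[0,\bar t\,]$ satisfy
$F_\pm\ge0$, the divergence constraints, and
$\cW_N+\|(E,B)\|_{H^N}^2\le R^2$. Then \eqref{pert} has a unique solution on
$[t_0,t_0+T_*]$, with $T_*=T_*(\e,R,\bar t\,)>0$, in the class
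\[
w\pab f\in C_tL^2_{x,v},\quad\ang vw\pab f\in L^2_{t,x,v}\quad
(|\alpha|+|\beta|\le N),\qquad(E,B)\in C_tH^N .
\]
It satisfies $F_\pm\ge0$ and the energy identity \eqref{identity}. If
$U(t_0)\in\dot H^{-1}$, then $U\in C_t\dot H^{-1}$.
\end{lemma}

\begin{proof}
Start from $U^0=0$. Given $U^l$, define $U^{l+1}$, with the prescribed data,
as follows. Solve Maxwell's evolution equations with current $j^l$. Solve
the kinetic equations in \eqref{VMB} along the characteristics of
$(E^l,B^l)$, using the gain term of $F^l$ and the collision frequency of
$F^l$ multiplied by $F^{l+1}$. This preserves $F_\pm\ge0$.

Suppose that $\cW_N(f^l)+\|(E^l,B^l)\|_{H^N}^2\le4R^2$. Repeat Steps 1--3 of
the proof of Proposition \ref{prop-weighted} for $f^{l+1}$. Every growth
rate there is at most $C(\e,R,\bar t\,)\ang v^{7/4}$. Up to a constant, it
is therefore absorbed by $\frac\vartheta9\tau|v|^2$, with no smallness
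assumption. The collision terms are bounded by \eqref{Kbound} and
\eqref{Gammaw}, since $\nu$ is bounded. Thus
\[
\ddt\cW_N(f^{l+1})+c\sum_{|\alpha|+|\beta|\le N}\|\ang vw\pab f^{l+1}\|^2
\le C\big(1+\cW_N(f^{l+1})\big).
\]
Together with the $H^N$ estimate for Maxwell's equations, this propagates
the bound $4R^2$ for a short time.

Measure differences of iterates in the norm
$\|e^{\widetilde\vartheta|v|^2/2}f\|+\|(E,B)\|$. Terms with a difference of
fields are controlled by \eqref{size} and \eqref{embedding}. Collision terms
are controlled by \eqref{bilinear}, with all weights equal to
$e^{\widetilde\vartheta|v|^2/2}$. The remaining growth rate is $O(\ang v)$
and is absorbed as before. So the iterates converge for small $T_*$. The
same estimate gives uniqueness. The limit conserves charge, hence satisfies
the constraints.

Each $\phi=w\pab f_\pm$ satisfies $\ang v\phi\in L^2_{t,x,v}$ and
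$\ang v^{-1}D_\pm\phi\in L^2_{t,x,v}$. The coefficients of $D_\pm$ and their
gradients in $(x,v)$ are $O(\ang v)$. Truncation and mollification, with the
commutator lemma of \cite{DL}, give $\phi\in C_tL^2$ and \eqref{identity}.

Finally, $S\in L^\infty_tL^{6/5}_xL^2_v\subset L^\infty_t\dot H^{-1}$. By
\eqref{basic}, the linear flow is a contraction at each frequency. Duhamel's
formula gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm-global}}

By \eqref{size} and \eqref{data}, Lemma \ref{lem-local} applies and
$X(0)\lesssim\delta^2$. The function $X$ is continuous on the maximal
interval of existence.

Whenever \eqref{apriori} holds on $[0,T]$, Proposition \ref{prop-weighted}
and \eqref{Dcontrols} give
\begin{equation}\label{lower}
\sup_{t\le T}\e^2\cW_{N-1}+\int_0^T\cH_{N-1}\dd t
\le C_1\Big(\delta^2+\int_0^T\cD\dd t\Big),
\end{equation}
with $C_1$ independent of $\eta'$. At the top order, $\|E\|_{H^N}^2$ is
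controlled only by $\cE$. Multiplying \eqref{weighted} by $(1+t)^{-2}$, we
get
\begin{equation}\label{top}
\sup_{t\le T}\frac{\e^2\cW_N}{(1+t)^2}+\int_0^T\frac{\cH_N}{(1+t)^2}\dd t
\lesssim\delta^2+\sup_{t\le T}\cE+\int_0^T\cD\dd t .
\end{equation}

Fix $\eta'$ so small that Proposition \ref{prop-energy} applies and
$C_0C_1\eta'\le\frac12$. By Proposition \ref{prop-field}, there is
$\delta_2\in(0,1]$ such that $\delta^2+X(T)\le\delta_2$ implies
\eqref{apriori} on $[0,T]$. Under this condition, insert \eqref{lower} into
Proposition \ref{prop-energy} and absorb the integral of $\cD$. Adding
\eqref{lower} and \eqref{top}, we arrive at
\[
X(T)\le C\delta^2+CX(T)^{3/2}.
\]
For small $\delta_0$, a continuity argument gives $X(T)\le2C\delta^2$
throughout the interval of existence.

In particular, $\cW_N+\|(E,B)\|_{H^N}^2$ is bounded on bounded time
intervals. Lemma \ref{lem-local} then shows that the solution is global. The
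estimate \eqref{uniform} follows from \eqref{size} and \eqref{Dcontrols}.
The bounds \eqref{rates} follow from \eqref{decay} and Proposition
\ref{prop-field}. \qed

\subsection{Proof of Theorem \ref{thm-limit}}

By \eqref{coercive} and the Lax--Milgram theorem, $L_i^{-1}\psi$ is well
defined in $L^2(\nu\dd v)\cap\ker P_i$ whenever $\nu^{-1/2}\psi\in L^2_v$
and $P_i\psi=0$. Set
\begin{equation}\label{coefficients}
\begin{gathered}
\lambda=\frac1{10}\sum_{i,l}\ang{L_1^{-1}\mathsf A_{il},\mathsf A_{il}},\qquad
\kappa=\frac2{15}\sum_i\ang{L_1^{-1}\mathsf C_i,\mathsf C_i},\\
\sigma=\frac23\sum_i\ang{L_2^{-1}(v_i\sm),v_i\sm}.
\end{gathered}
\end{equation}

\emph{Step 1. Compactness.}
By \eqref{moments}, the local conservation laws are
\begin{equation}\label{conservation}
\begin{aligned}
&\partial_t\rho^\e+\frac1\e\nabla\cdot u^\e=0,\qquad
 \partial_tn^\e+\nabla\cdot j^\e=0,\\
&\partial_tu^\e+\frac1\e\nabla(\rho^\e+\theta^\e)
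 +\nabla\cdot\ang{\e^{-1}h^{\e\perp},\mathsf A}
 =\frac12(n^\e E^\e+j^\e\times B^\e),\\
&\frac32\partial_t\theta^\e+\frac1\e\nabla\cdot u^\e
 +\nabla\cdot\ang{\e^{-1}h^{\e\perp},\mathsf C}=\frac\e2E^\e\cdot j^\e .
\end{aligned}
\end{equation}
By \eqref{uniform}, the family
$(\mathcal Pu^\e,\frac35\theta^\e-\frac25\rho^\e,n^\e,E^\e,B^\e)$ is bounded
in $L^\infty_tH^N$. By \eqref{conservation} and Maxwell's equations, its
time derivative is bounded in $L^2(0,T;H^{N-1})$. A subsequence therefore
converges in $C([0,T];H^{N-1}(\Omega))$, for all $T$ and $\Omega$, to some
$(u,\theta,n,E,B)$. The limit has the stated initial values and
$\nabla\cdot u=0$.

The acoustic part is treated as in \cite{DG}. The functions
$\varpi^\e=\rho^\e+\theta^\e$ and $y^\e=(I-\mathcal P)u^\e$ satisfy
\[
\partial_t\varpi^\e+\frac5{3\e}\nabla\cdot y^\e=O(1),\qquad
\partial_ty^\e+\frac1\e\nabla\varpi^\e=O(1)\qquad\text{in }L^2(0,T;H^1).
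\]
We use Strichartz's inequality \cite{Strichartz},
$\|e^{it|\nabla|}\phi\|_{L^4(\R\times\R^3)}\lesssim\|\phi\|_{\dot H^{1/2}}$.
After rescaling time, Duhamel's formula gives
\[
\|(\varpi^\e,y^\e)\|_{L^4((0,T)\times\R^3)}\le C_T\e^{1/4}.
\]
Also, by \eqref{uniform},
\[
\int_0^\infty\|f^{\e\perp}\|^2\dd t
\le\int_0^\infty\|f^{\e\perp}\|_\nu\|\nu^{-1/2}f^{\e\perp}\|\dd t\lesssim\e .
\]
Hence $f^\e_\pm\to h\pm g$ in $L^2((0,T)\times\Omega\times\R^3)$, where
\[
h=\Big(u\cdot v+\theta\frac{|v|^2-5}2\Big)\sm,\qquad g=\frac n2\sm .
\]

\emph{Step 2. The fluxes and Ohm's law.}
Along a further subsequence, $\e^{-1}(h^{\e\perp},g^{\e\perp})$ converges
weakly in $L^2_tH^N_xL^2(\nu\dd v)$ to some $(h_1,g_1)$. In particular
$j^\e\rightharpoonup j=2\ang{g_1,v\sm}$. Multiply the kinetic equations by
$\e$ and pass to the limit in distributions. The quadratic collision terms
converge by \eqref{Gamma0}, Step 1, and the bound on $f^\e$ in
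$L^2_{t,x}H^2_v$. We obtain
\begin{align*}
L_1h_1&=\Gamma(h,h)-v\cdot\nabla h-(v\times B)\cdot\nabla_vg,\\
L_2g_1&=\Gamma(g,h)-v\cdot\nabla g+E\cdot v\sm-(v\times B)\cdot\nabla_vh .
\end{align*}
Since $L_1h=0$, we have $\Gamma(g,h)=\frac n2L_2h$. We also have the
identity $\Gamma(h,h)=\frac12L_1(h^2/\sm)$ of \cite{BGL}, which follows by
expanding $Q(\mu e^{sh/\sm},\mu e^{sh/\sm})=0$ to second order in $s$.
Moreover,
\[
(v\times B)\cdot\nabla_vg=0,\qquad
(v\times B)\cdot\nabla_vh=-(u\times B)\cdot v\sm .
\]
Therefore
\begin{gather*}
L_1\Big(h_1-\frac{h^2}{2\sm}\Big)=-\mathsf A:\nabla u-\mathsf C\cdot\nabla\theta,\\
L_2\Big(g_1-\frac n2h\Big)=\Big(E+u\times B-\frac12\nabla n\Big)\cdot v\sm .
\end{gather*}
Rotation invariance and Gaussian integration now give
\begin{gather*}
\ang{h_1,\mathsf A}=u\otimes u-\frac{|u|^2}3I-\lambda(\nabla u+\nabla u^T),\qquad
\ang{h_1,\mathsf C}=\frac52(u\theta-\kappa\nabla\theta),\\
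j=nu+\sigma\Big(E+u\times B-\frac12\nabla n\Big).
\end{gather*}
Test the momentum equation in \eqref{conservation} against divergence-free
fields, and subtract the mass equation from the energy equation. The product
$j^\e\times B^\e$ converges weakly, because $B^\e$ converges locally
uniformly. Passing to the limit in these equations and in Maxwell's
equations yields \eqref{NSFM}.

\emph{Step 3. Uniqueness of the limit.}
Let a tilde denote the difference of two solutions of \eqref{NSFM} in
$L^\infty_tH^N$ with the same data, and put
$V=(\tilde u,\tilde\theta,\tilde E,\tilde B)$. Ohm's law and
$\tilde n=\nabla\cdot\tilde E$ give
\[
\ddt\|(\tilde E,\tilde B)\|^2+\frac\sigma2\|\tilde n\|^2\le C\|V\|^2 .
\]
In the momentum equation, integrate the term containing
$\nabla\tilde n\times B$ by parts and use the viscosity. This gives
\[
\ddt\|(\tilde u,\tilde\theta)\|^2\le C\|\tilde n\|^2+C\|V\|^2 .
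\]
Add a large multiple of the first inequality to the second. Gr\"onwall's
lemma gives $V=0$. The limit is thus independent of the subsequence, and the
whole family converges. \qed

\begin{thebibliography}{99}

\bibitem{Alinhac} Alinhac, S. \emph{The null condition for quasilinear wave
equations in two space dimensions I.} Invent. Math. \textbf{145} (2001),
597--618.

\bibitem{AS} Ars\'enio, D.; Saint-Raymond, L. \emph{From the
Vlasov--Maxwell--Boltzmann System to Incompressible Viscous
Electro-Magneto-Hydrodynamics.} European Mathematical Society, 2019.

\bibitem{BGL} Bardos, C.; Golse, F.; Levermore, D. \emph{Fluid dynamic
limits of kinetic equations I: Formal derivations.} J. Statist. Phys.
\textbf{63} (1991), 323--344.

\bibitem{CIP} Cercignani, C.; Illner, R.; Pulvirenti, M. \emph{The
Mathematical Theory of Dilute Gases.} Springer, 1994.

\bibitem{DD} Deng, D.; Duan, R. \emph{Spectral gap formation to kinetic
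equations with soft potentials in bounded domain.} arXiv:2105.00901.

\bibitem{DG} Desjardins, B.; Grenier, E. \emph{Low Mach number limit of
viscous compressible flows in the whole space.} Proc. R. Soc. Lond. A
\textbf{455} (1999), 2271--2279.

\bibitem{DL} DiPerna, R.; Lions, P.-L. \emph{Ordinary differential
equations, transport theory and Sobolev spaces.} Invent. Math. \textbf{98}
(1989), 511--547.

\bibitem{Duan} Duan, R. \emph{Global smooth dynamics of a fully ionized
plasma with long-range collisions.} Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{31} (2014), 751--778.

\bibitem{DLYZ} Duan, R.; Lei, Y.; Yang, T.; Zhao, H. \emph{The
Vlasov--Maxwell--Boltzmann system near Maxwellians in the whole space with
very soft potentials.} Comm. Math. Phys. \textbf{351} (2017), 95--153.

\bibitem{DS} Duan, R.; Strain, R. \emph{Optimal large-time behavior of the
Vlasov--Maxwell--Boltzmann system in the whole space.} Comm. Pure Appl.
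Math. \textbf{64} (2011), 1497--1546.

\bibitem{DYZ} Duan, R.; Yang, T.; Zhao, H. \emph{The
Vlasov--Poisson--Boltzmann system for soft potentials.} Math. Models Methods
Appl. Sci. \textbf{23} (2013), 979--1028.

\bibitem{GuoVMB} Guo, Y. \emph{The Vlasov--Maxwell--Boltzmann system near
Maxwellians.} Invent. Math. \textbf{153} (2003), 593--630.

\bibitem{GuoSoft} Guo, Y. \emph{Classical solutions to the Boltzmann
equation for molecules with an angular cutoff.} Arch. Ration. Mech. Anal.
\textbf{169} (2003), 305--353.

\bibitem{GuoVPL} Guo, Y. \emph{The Vlasov--Poisson--Landau system in a
periodic box.} J. Amer. Math. Soc. \textbf{25} (2012), 759--812.

\bibitem{GW} Guo, Y.; Wang, Y. \emph{Decay of dissipative equations and
negative Sobolev spaces.} Comm. Partial Differential Equations \textbf{37}
(2012), 2165--2208.

\bibitem{Jang} Jang, J. \emph{Vlasov--Maxwell--Boltzmann diffusive limit.}
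Arch. Ration. Mech. Anal. \textbf{194} (2009), 531--584.

\bibitem{JLei} Jiang, N.; Lei, Y. \emph{The incompressible
Navier--Stokes--Fourier--Maxwell system limits of the
Vlasov--Maxwell--Boltzmann system for soft potentials: the noncutoff cases
and cutoff cases.} arXiv:2308.12607.

\bibitem{JLuo} Jiang, N.; Luo, Y.-L. \emph{From Vlasov--Maxwell--Boltzmann
system to two-fluid incompressible Navier--Stokes--Fourier--Maxwell system
with Ohm's law: convergence for classical solutions.} Ann. PDE \textbf{8}
(2022), Paper No. 4.

\bibitem{JLZ} Jiang, N.; Luo, Y.-L.; Zhang, T.-F. \emph{Hydrodynamic limit
of the incompressible Navier--Stokes--Fourier--Maxwell system with Ohm's law
from the Vlasov--Maxwell--Boltzmann system: Hilbert expansion approach.}
Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{LXZ} Liu, S.; Xu, Y.; Zhou, F. \emph{Global dynamics and the
diffusive limit of the one-species non-cutoff Vlasov--Maxwell--Boltzmann
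system.} arXiv:2611.19239.

\bibitem{Strain} Strain, R. \emph{The Vlasov--Maxwell--Boltzmann system in
the whole space.} Comm. Math. Phys. \textbf{268} (2006), 543--567.

\bibitem{Strichartz} Strichartz, R. \emph{Restrictions of Fourier transforms
to quadratic surfaces and decay of solutions of wave equations.} Duke Math.
J. \textbf{44} (1977), 705--714.

\bibitem{WZGX} Wu, W.; Zhou, F.; Gong, W.; Xu, Y. \emph{Diffusive limit of
the one-species Vlasov--Maxwell--Boltzmann system for cutoff hard
potentials.} arXiv:2406.02861.

\bibitem{WZL} Wu, W.; Zhou, F.; Li, Y. \emph{Diffusive limit of the
Vlasov--Poisson--Boltzmann system for the full range of cutoff potentials.}
arXiv preprint, July 2023.

\bibitem{XZGW} Xu, Y.; Zhou, F.; Gong, W.; Wu, W. \emph{Diffusive limit of
the Vlasov--Maxwell--Boltzmann system without angular cutoff.}
arXiv:2405.10342.

\end{thebibliography}
\end{document}
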